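\documentclass[12pt]{article}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Limits on spin-singlet charmonium production through $S$ wave charmed strange meson pairs in $e^+e^-$ annihilation \\}
\vspace{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\begin{abstract}
The splitting between the $D_s^* \bar D_{s0}(2317)$, $D_s \bar D_{s1}(2460)$ thresholds and the $D_s^* \bar D_{s1}(2460)$ threshold induces production of final states such as $\eta_c \phi$ and $h_c \eta$, which break the Heavy Quark Spin Symmetry (HQSS). This mechanism is solved to all orders in spin conserving rescattering, and its previously undetermined rate is bounded by open charm cross sections. For a contact interaction the summed spin-singlet yield above the heavier threshold is at most $(k_0-k_1)^2/(8k_0k_1)$ times the $D_s^* \bar D_{s1}(2460)$ cross section, where $k_0$ and $k_1$ are the momenta in the lighter and the heavier channels. This fraction is 11\% at 4.6\,GeV and 2\% at 4.7\,GeV, and it cannot be lowered. Between the thresholds an optimal limit holds for an energy integral, and the lowest order line shape is a plateau rather than a linear rise. The limits are extended to vertices of finite range.
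\end{abstract}
\end{titlepage}

The electromagnetic current creates a slow $c \bar c$ pair in the spin-triplet (ortho) state. Nevertheless, spin-singlet (para) charmonium is produced in $e^+e^-$ annihilation above the open charm threshold, as seen in the channels $\eta h_c$~\cite{beseta} and $\pi \pi h_c$~\cite{bespipi}. Voloshin~\cite{mv} proposed that around 4.5\,GeV a major source of this HQSS breaking is the $S$ wave production of $D_s^* \bar D_{s0}(2317)$ and $D_s \bar D_{s1}(2460)$, with thresholds at $E_0 \approx 4.429$\,GeV, and of $D_s^* \bar D_{s1}(2460)$, with the threshold at $E_1 \approx 4.572$\,GeV. (Charge conjugate channels are implied.) Keeping the absorptive part of one meson loop, he obtained for the channels $\eta_c \phi$, $h_c \eta$ and $h_c \eta'$ at the c.m. energy $E$
\be
A \propto \sqrt{E-E_0} \, \theta(E-E_0) - \sqrt{E-E_1} \, \theta(E-E_1)~.
\label{old}
\ee
The normalization involves an unknown conversion amplitude, and the rescattering, which is argued in the same paper to be strong, is not included. The cross sections for all three meson pairs have since been measured~\cite{bes20,bes21}, so that one can ask how large a para yield they allow.

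Spin symmetry breaking by split thresholds has been studied most closely for the $Z_b$ resonances~\cite{zb,mp,hanhart}, where its size is controlled by the ratio of the splitting to the widths~\cite{baru}. Vector charmonium in the present energy range has been described by coupled channel fits~\cite{nakamura,dong}. In these treatments the rates follow from fitted couplings. The purpose of the present letter is to derive limits that hold for all values of such couplings and that, to my knowledge, have not been given before. The main result is that for a contact interaction and $E>E_1$
\be
\sigma_p \le {(k_0-k_1)^2 \over 8 k_0 k_1} \; \sigma[e^+e^- \to D_s^* \bar D_{s1}(2460)]~.
\label{main}
\ee
Here $\sigma_p$ is the cross section summed over all the para final states into which the meson pairs convert, $k_j=\sqrt{2\mu(E-E_j)}$, and $\mu \approx 1.11$\,GeV is the reduced mass. The line shape replacing Eq.(\ref{old}), a limit for $E_0<E<E_1$, and the dependence on the interaction range will be found as well.

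Let $|0\rangle$ be the equal weight combination of the two lighter channels that is created by the current, and $|1\rangle$ the heavier channel. In terms of the heavy ($H$) and light ($L$) spin states $|o\rangle = 1^{--}_H \otimes 0^{++}_L$ and $|p\rangle = 0^{-+}_H \otimes 1^{+-}_L$ one has~\cite{mv17}
\be
|0\rangle = {|o\rangle + |p\rangle \over \sqrt{2}}~, \qquad
|1\rangle = {|o\rangle - |p\rangle \over \sqrt{2}}~.
\label{spin}
\ee
The remaining combination of the lighter channels is a pure ortho state and does not enter the equations below. The cross sections for the $S$ wave states $|0\rangle$ and $|1\rangle$ are denoted by $\sigma_0$ and $\sigma_1$. Thus $\sigma_0$ does not exceed the sum of the measured cross sections for the two lighter channels, and $\sigma_1$ does not exceed that for the heavier one.

The mesons are treated nonrelativistically, with a common reduced mass and no Coulomb force. Two dynamical assumptions are made:
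\begin{itemize}
\item[(i)] The current creates only ortho states, and the splitting $\Delta=E_1-E_0$ is the only source of ortho--para transitions. This defines the mechanism of Ref.~\cite{mv}.
\item[(ii)] The production, rescattering and conversion of the meson pairs proceed through $S$ wave vertices with a common real radial profile $g(r)$. The contact interaction is a limiting case. This assumption will be relaxed later.
\end{itemize}
The couplings are arbitrary, as are the number and the nature of the other states. These may include $\psi(4415)$ or any other resonance, charmonium with light mesons, and the broad non-strange charmed meson pairs.

It is convenient to set $2\mu=1$, so that $k_j^2=E-E_j$ and $\Im k_j \ge 0$, and to normalize the outgoing fluxes to the cross sections. The free radial Green's function is
\be
G_j(r,r') = {\sin (k_j r_<) \, e^{i k_j r_>} \over k_j}~.
\label{green}
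\ee
By assumption (ii) the radial wave function in the channel $j$ is $u_j = x_j \, G_j \, g$, where the number $x_j$ includes all orders of rescattering. Define the loop $J_j = \langle g|G_j|g\rangle$, the function $m_j=-1/J_j$, and the overlap $c_j=\langle g|u_j\rangle$. Then
\be
x_j = - m_j c_j~, \qquad \sigma_j = |x_j|^2 \, \Im J_j = |c_j|^2 \, \Im m_j~.
\label{flux}
\ee
For the Yamaguchi profile~\cite{yam} $g=2\beta e^{-\beta r}$ one has $J_j=2\beta/(\beta-ik_j)^2$, and
\be
m_j = -{\beta \over 2} + i k_j + {k_j^2 \over 2\beta}~.
\label{yuk}
\ee
A real constant common to $m_0$ and $m_1$ can be absorbed in the couplings, so that the contact limit $\beta \to \infty$ corresponds to $m_j=ik_j$.

Consider now the para components $c_p=(c_0-c_1)/\sqrt{2}$ and $x_p=(x_0-x_1)/\sqrt{2}$. Let $\lambda$ be the elastic coupling in the state $|p\rangle$. Let $v_f$ be its couplings to all the other para states $f$, taken as eigenstates, with energies $E_f$, of their own Hamiltonian. By assumption (i) these states are fed only through $c_p$, so that their amplitudes are $-v_f^* c_p/(E_f-E-i0)$. Since the current does not contribute to $x_p$, one finds
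\be
x_p = \gamma \, c_p~, \qquad \gamma(E) = -\lambda + \sum_f {|v_f|^2 \over E_f-E-i0}~.
\label{gam}
\ee
The imaginary part of $\gamma$ is a sum of non-negative contributions $\gamma_f$ of the open channels, and the corresponding cross sections are $\sigma_f=\gamma_f |c_p|^2$. In particular $\sigma_p = |c_p|^2 \, \Im \gamma$. Combining Eqs.(\ref{flux}) and (\ref{gam}) gives
\be
(\gamma+m_0)\, c_0 = (\gamma+m_1) \, c_1~.
\label{key}
\ee
All the dynamics of the ortho sector has dropped out. This is the counterpart of the known fact that the isospin violation in the yield of meson pairs from a pure isospin source is governed by the interaction in the orthogonal isospin channel~\cite{iso}.

Solving Eq.(\ref{key}) for $c_p$ in terms of $c_0$, one obtains the line shape to all orders:
\be
\sigma_f = {\gamma_f \, |m_0-m_1|^2 \over 2\, |\gamma+m_1|^2} \, |c_0|^2
\;\; \longrightarrow \;\;
{\gamma_f \, |k_0-k_1|^2 \over 2 k_0 \, |\gamma+ik_1|^2} \; \sigma_0~,
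\label{shape}
\ee
where the last form is for the contact interaction and $E>E_0$. In the one-loop approximation $c_0$, $\gamma$ and $\gamma_f$ are constant and $|\gamma| \gg |k_j|$, so that $\sigma_f \propto |k_0-k_1|^2$. Above $E_1$ this agrees with Eq.(\ref{old}). Between the thresholds, however, $k_1$ is imaginary, and
\be
|k_0-k_1|^2 = (E-E_0)+(E_1-E) = \Delta~.
\label{plateau}
\ee
The yield is therefore flat, and it is as large at $E_0$ as at $E_1$. The linear rise from zero implied by Eq.(\ref{old}) results from omitting the dispersive term $\sqrt{E_1-E}$, which is of the same order as the terms retained. The same plateau is familiar from the $a_0$--$f_0$ mixing between the two $K \bar K$ thresholds~\cite{ads}.

Above $E_1$ one can instead express $c_p$ through $c_1$, with the result
\be
\sigma_f = \eta \, w_f \, \sigma_1~, \qquad
\eta = {|m_0-m_1|^2 \over 8 \, \Im m_0 \, \Im m_1}~, \qquad
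w_f = {4 \gamma_f \, \Im m_0 \over |\gamma+m_0|^2}~.
\label{fact}
\ee
The factor $\eta$ contains no couplings. The factor $w_f$ is the probability that a para pair colliding with the momentum $k_0$ would convert into the state $f$ in the absence of the splitting. Since
$|\gamma+m_0|^2 \ge (\Im \gamma + \Im m_0)^2 \ge 4 \, \Im \gamma \, \Im m_0$,
one has $\sum_f w_f \le 1$, with equality for complete absorption, $\gamma=-m_0^*$. The same argument applies with the indices 0 and 1 interchanged. Hence
\be
\sigma_p \le \eta \, \min (\sigma_0, \sigma_1)~,
\label{bound}
\ee
and the coefficient is the best possible. Setting $m_j=ik_j$ proves Eq.(\ref{main}). For the profile in Eq.(\ref{yuk}) one finds
\be
\eta = {(k_0-k_1)^2 \over 8k_0k_1} \left [ 1 + {(k_0+k_1)^2 \over 4 \beta^2} \right ]~.
\label{etab}
\ee

If both $\sigma_0$ and $\sigma_1$ are known, the allowed para yield can be described completely. Writing $\sigma_p = \Im (c_p^* x_p)$ and using Eq.(\ref{flux}), one gets
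\be
\sigma_p = -{1 \over 2} \, \Im \left [ (c_0-c_1)^* (m_0c_0-m_1c_1) \right ]
= {1 \over 2} \left \{ \Im \left [ (m_0-m_1^*) \, c_0 c_1^* \right ] - \sigma_0 - \sigma_1 \right \}~.
\label{ident}
\ee
Since $|m_0-m_1^*|^2 = 4(1+2\eta) \, \Im m_0 \, \Im m_1$, it follows that
\be
2\sigma_p + \sigma_0 + \sigma_1 \le 2 \sqrt{(1+2\eta) \, \sigma_0 \sigma_1}~.
\label{region}
\ee
There is no further restriction at a given energy. Indeed, for any positive $\sigma_p$, $\sigma_0$, $\sigma_1$ obeying Eq.(\ref{region}), the moduli of $c_0$ and $c_1$ are fixed by Eq.(\ref{flux}), and their relative phase can be chosen to satisfy Eq.(\ref{ident}). Then Eq.(\ref{key}) defines a value of $\gamma$ with $\Im \gamma = \sigma_p/|c_p|^2 >0$, and the required $x_0+x_1$ can be supplied by the current. For the contact interaction Eq.(\ref{region}) takes the form
\be
\sigma_p \le {1 \over 2} \, \left ( |c_1|-|c_0| \right ) \left ( k_0|c_0| - k_1|c_1| \right )~.
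\label{ampl}
\ee
Thus the equality of the production amplitudes for the lighter and the heavier pairs, used in Ref.~\cite{mv} as the starting approximation, can be exact only if the para yield vanishes.

Between the thresholds the ratio $\sigma_p/\sigma_0$ has no coupling independent bound at a fixed energy, because $m_1$ is real and $\gamma+m_1$ can be arbitrarily small. Its integral, however, is bounded for any energy dependence of $\gamma$ allowed by Eq.(\ref{gam}). According to Eq.(\ref{shape}),
\be
{2 \, \Im m_0 \over |m_0-m_1|^2} \, {\sigma_p \over \sigma_0} = \Im F~, \qquad F = -{1 \over \gamma+m_1}~.
\label{imf}
\ee
Introduce an auxiliary Hamiltonian $H_p$ describing a single channel of para pairs with the threshold $E_1$, coupled to the states $f$ as above. Applying a source $g$ to this channel gives $x=1+\gamma c=-m_1c$, so that $c=F$. Hence $F=\langle g|(H_p-E-i0)^{-1}|g\rangle$, and the meson pair component of $(H_p-E-i0)^{-1}|g\rangle$ is $-F \, m_1 G_1 \, g$.

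Let $\Pi$ be the projector on the eigenstates of $H_p$ with energies in a closed interval $[E_a,E_b]$ below $E_1$, and let $d\nu = \Im F \, dE/\pi$. The vector $\Pi |g\rangle$ has the squared norm $W=\int d\nu$. Since $m_1G_1 g$ is real and analytic below $E_1$, the meson pair component of this vector is $-\int d\nu(E) \, m_1(E) \, G_1(E) \, g$. As in Weinberg's compositeness argument~\cite{weinberg}, the norm of one component cannot exceed the total norm. With the identity $G_1(E)G_1(E')=[G_1(E)-G_1(E')]/(E-E')$ this gives
\be
\int \!\! \int d\nu(E) \, d\nu(E') \, {m_1(E)-m_1(E') \over E-E'} \le W~.
\label{gram}
\ee
The function $m_1=-1/J_1$ has a positive imaginary part in the upper half plane, and is real and analytic below $E_1$. Its dispersion representation therefore has a positive weight located at energies not below $E_1$, so that $m_1$ is increasing and convex for $E<E_1$. The kernel in Eq.(\ref{gram}) is thus at least the derivative $m_1'(E_a)$, and $W \le 1/m_1'(E_a)$. Letting $E_b \to E_1$, one finds for any $E_a$ between the thresholds
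\be
\int_{E_a}^{E_1} dE \, {2 \, \Im m_0 \over |m_0-m_1|^2} \, {\sigma_p \over \sigma_0} \le {\pi \over m_1'(E_a)}~.
\label{intg}
\ee
The integrand is non-negative, so that the inequality survives the limit $\beta \to \infty$ in Eq.(\ref{yuk}), where $m_1=-\sqrt{E_1-E}$. For the contact interaction it reads
\be
\int_{E_a}^{E_1} dE \, \sqrt{E-E_0} \; {\sigma_p(E) \over \sigma_0(E)} \le \pi \, \Delta \, \sqrt{E_1-E_a}~.
\label{intc}
\ee
This limit is also optimal. For a constant $\gamma=\kappa+i\epsilon$ with $\epsilon \to +0$ one has $\Im F \to \pi \, \delta(\sqrt{E_1-E}-\kappa)$, and equality is approached as $\kappa$ tends to $\sqrt{E_1-E_a}$ from below. The extremal case is a narrow state. If such states are removed by strong absorption, as argued in Ref.~\cite{mv}, the pointwise consequence of Eq.(\ref{shape}), $\sigma_p/\sigma_0 \le \Delta/(2k_0 \, \Im \gamma)$, is the more useful one.

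The momentum $k_0$ is about 0.6\,GeV at $E_1$, so that the range of the vertices matters, and one would like a limit that does not depend on their shape. Let the ortho and the para vertices have two different profiles, $g_o(r)$ and $g_p(r)$. These are required only to be non-negative and to vanish for $r>R$, with $k_0R<\pi$. It will now be shown that for $E>E_1$ and arbitrary couplings
\be
\sigma_p \le \eta_R \, \sigma_1~, \qquad
\eta_R = {S^2(R) \over 4} \left ( 1+ {k_0 \sin k_1R \over k_1 \sin k_0R} \right )~,
\label{range}
\ee
where
\be
S^2(r) = {(k_0-k_1)^2 + (k_1 \cot k_1r - k_0 \cot k_0 r)^2 \over 4k_0k_1}~.
\label{sdef}
\ee
At $R \to 0$ this reduces to Eq.(\ref{main}).

The proof uses a pointwise estimate of the Green's functions. With $\phi_j(r)=\sin(k_jr)/\sqrt{k_j}$ one has, for $r \le r' \le R$,
\be
|G_0(r,r')-G_1(r,r')| \le S(R) \left [ \phi_0(r)\phi_1(r')+\phi_1(r)\phi_0(r') \right ]~.
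\label{kern}
\ee
To verify it, note first that on $(0,\pi)$ the function $z \cot z$ decreases and $z/\sin z$ increases. Therefore $y(r)=\phi_0(r)/\phi_1(r)$ decreases from $y(0)=\sqrt{k_0/k_1}$, while $S(r)$ increases. After division by $\phi_1(r)$ it is then sufficient to show that
\be
\left | \, y \, {e^{ik_0r'} \over \sqrt{k_0}} - {e^{ik_1r'} \over \sqrt{k_1}} \right | \le S(r') \left [ y \, \phi_1(r') + \phi_0(r') \right ]
\label{conv}
\ee
for $y(r') \le y \le y(0)$. The left side is convex in $y$ and the right side is linear, so that only the end points need to be checked. Put $q_j=k_j/\sin k_jr'$ and $\vartheta=(k_0-k_1)r'/2$. Then
\be
4k_0k_1 S^2(r') = \left | q_0e^{-ik_0r'}-q_1e^{-ik_1r'} \right |^2 = (q_0-q_1)^2+4q_0q_1 \sin^2 \vartheta~.
\label{sq}
\ee
The first form shows that Eq.(\ref{conv}) is an equality at $y=y(r')$. At $y=y(0)$ the left side of Eq.(\ref{conv}) is $2 \sin \vartheta/\sqrt{k_1}$. On its right side $S(r') \ge \sqrt{q_0q_1/(k_0k_1)} \, \sin \vartheta$, and the bracket equals $\sqrt{k_0} \, (1/q_0+1/q_1) \ge 2\sqrt{k_0/(q_0q_1)}$. The product of these two lower bounds is the left side, which establishes Eq.(\ref{kern}).

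Now define the positive numbers $a_j=\int g_p \phi_j \, dr$ and $b_j=\int g_o \phi_j \, dr$, and let $D=\langle g_p|G_0-G_1|g_o\rangle$. Then $\Im D = a_0b_0-a_1b_1$, and Eq.(\ref{kern}) gives $|D| \le S(R) \, N$ with $N=a_0b_1+a_1b_0$. The wave functions are $u_{0,1}=G_{0,1}(x_og_o \pm x_pg_p)/\sqrt{2}$. Hence $\sigma_1=|A_1|^2$ with $A_1=(x_ob_1-x_pa_1)/\sqrt{2}$, and the overlap of the para component with $g_p$ is
\be
c_p = {1 \over 2} \left [ x_o D + x_p \langle g_p|G_0+G_1|g_p\rangle \right ]~.
\ee
As before, $\sigma_p = \Im(c_p^*x_p)$. Eliminating $x_o$ in favor of $A_1$, using $\Im \langle g_p|G_j|g_p\rangle = a_j^2$, and maximizing over $x_p$, one finds
\be
\sigma_p = -{\sqrt{2} \, \Im (x_p^* A_1 D) + a_0 N |x_p|^2 \over 2b_1}
\le {|D|^2 \, \sigma_1 \over 4a_0b_1N}
\le {S^2(R) \over 4} \left ( 1+{b_0/b_1 \over a_0/a_1} \right ) \sigma_1~.
\label{twog}
\ee
Both $a_0/a_1$ and $b_0/b_1$ are weighted averages of $y(r)$, so that their ratio is at most $y(0)/y(R)$. This proves Eq.(\ref{range}). For $g_o=g_p$ the ratio equals one and the coefficient becomes $S^2(R)/2$, which is attained by a vertex concentrated at $r=R$. For different profiles $\eta_R$ is not claimed to be optimal.

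Two further statements hold under weaker assumptions. First, let the forces be arbitrary, including spin flips, at $r<R$ and negligible outside. The net inward flux of para pairs through the sphere $r=R$ is $-\Im(u_p^* \, du_p/dr)$. This is the expression in Eq.(\ref{ident}) with $m_j=ik_j$ and $c_j=u_j(R)$. The flux therefore obeys Eqs.(\ref{bound}) and (\ref{region}) with the contact value of $\eta$, whatever the value of $R$. A para yield above that limit cannot be supplied by the spin precession of freely separating mesons, and the excess has to be generated elsewhere.

Second, a limit exists for any number of $S$ wave channels with any spin composition, provided that all of them are open and the interaction is of the contact type. Let $k$ be the diagonal matrix of the momenta, with the extreme values $k_-$ and $k_+$, and let $P$ be the projector on the para states. With $\gamma$ now a matrix, the relation $\sigma_p=\Im(c^\dagger P x)$ becomes $\sigma_p=-\Re (c^\dagger P k c)$, while the summed yield of the pairs is $\sigma_{\rm pairs}=c^\dagger k c$. Since $1-2P$ is unitary, $\sigma_{\rm pairs}+2\sigma_p \le \|c\| \, \|kc\|$. The positivity of $(k-k_-)(k_+-k)$ gives the Kantorovich inequality
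\be
2\sqrt{k_+k_-} \, \|c\| \, \|kc\| \le \|kc\|^2+k_+k_-\|c\|^2 \le (k_++k_-) \, \sigma_{\rm pairs}~,
\ee
and therefore
\be
\sigma_p \le {\left ( \sqrt{k_+}-\sqrt{k_-} \right )^2 \over 4\sqrt{k_+k_-}} \; \sigma_{\rm pairs}~.
\label{many}
\ee
This form does not rely on Eq.(\ref{spin}), nor on the degeneracy of the two lighter thresholds, which differ by about 2\,MeV.

The coefficients in Eqs.(\ref{main}), (\ref{etab}) and (\ref{range}) are listed in Table~1 for four of the energies at which the $D_s^* \bar D_{s1}(2460)$ cross section has been measured~\cite{bes21}. A $D$ wave admixture in that cross section only makes the limits more conservative. For comparison, the measured (dressed) cross section for the single channel $\pi^+\pi^-h_c$ at 4.600\,GeV is $6.2^{+1.7}_{-1.6} \pm 0.5 \pm 0.6$\,pb~\cite{bespipi}. To generate a para yield of 6.2\,pb, the contact mechanism would need $\sigma_1$ of at least about 57\,pb, together with complete absorption into that one channel. If the pairs convert mostly into non-strange charmed mesons, as expected in Ref.~\cite{mv}, the probabilities $w_f$ for $\eta_c \phi$, $h_c \eta$ and $h_c \eta'$ are small, and these channels lie correspondingly far below the limits.

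\begin{table}[ht]
\begin{center}
\begin{tabular}{l|cccc}
\hline
$E$ (GeV) & 4.600 & 4.626 & 4.660 & 4.700 \\
\hline
Contact interaction, Eq.(\ref{main}) & 0.11 & 0.054 & 0.030 & 0.018 \\
$\beta=1$\,GeV, Eq.(\ref{etab}) & 0.13 & 0.068 & 0.040 & 0.025 \\
$\beta=0.5$\,GeV, Eq.(\ref{etab}) & 0.19 & 0.11 & 0.069 & 0.048 \\
Non-negative profiles, $R=0.5$\,fm, Eq.(\ref{range}) & 0.25 & 0.15 & 0.11 & 0.098 \\
\hline
\end{tabular}
\caption{Upper limits on $\sigma_p/\sigma[e^+e^- \to D_s^* \bar D_{s1}(2460)]$.}
\end{center}
\end{table}

It should be stressed that these are limits on a mechanism. They do not constrain other sources of HQSS breaking, such as the splittings of the non-strange thresholds or the mixing of compact states. The range dependence in Table~1 is substantial, and Eq.(\ref{range}) loses its force as $k_0R$ approaches $\pi$. For an interaction that is not of the assumed separable form, such as Kaon exchange with its full range, only the statement on the inward flux has been proved. No fit to the data is attempted here.

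In summary, the production of para-charmonium through the $S$ wave charmed strange meson pairs has been solved to all orders in spin conserving rescattering. The line shape is given by Eq.(\ref{shape}), which in the lowest order has a plateau between 4.43 and 4.57\,GeV. The absolute rate is limited by the cross sections for the meson pairs, pointwise above the heavier threshold [Eqs.(\ref{bound}) and (\ref{region})] and in integral form between the thresholds [Eq.(\ref{intc})]. These limits contain no unknown couplings and are optimal for the contact interaction. A combined yield of $\eta_c \phi$, $h_c \eta$ and $h_c \eta'$ above the values in Table~1 would require either another source of HQSS breaking or an interaction outside the class considered.

\end{document}
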